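\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.5em}{\thmnumber{#2}.}
\theoremstyle{bare}
\newtheorem{para}[theorem]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}

\title{On the number of representations of a quadratic form\\ in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

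\begin{abstract}
We prove an asymptotic formula, with a power saving, for the number of all representations
of a positive definite lattice $M$ of rank $n$ by a positive definite lattice $L$ of rank
$m\ge n+3$. No condition is put on primitivity, on the discriminant of $M$, or on the ratios
of its successive minima. In codimension three it is not enough that the minimum of $M$ be
large. The formula holds as soon as the minimum of $M^\sharp$ is large, where $M^\sharp$ is
the largest overlattice to which all local representations of $M$ extend. This generalizes
Kloosterman's theorem on quaternary forms to every rank. We show that the saturation of a
random local representation rarely contains a short vector, and combine this with the theorem
of Einsiedler, Lindenstrauss, Mohammadi and Wieser on primitive representations.
\end{abstract}

\section{Introduction}

Let $L$ and $M$ be positive definite integral lattices of ranks $m$ and $n$, and suppose that
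$L$ represents $M$ at every prime. Siegel's formula computes the average $r(M,\gen L)$, over
the genus of $L$, of the number $r(M,L)$ of isometric embeddings $M\to L$. The subject of this
article is the old question of when $r(M,L)$ itself is close to this average. Three kinds of
answers are known.
\begin{enumerate}
\item For $n=1$ the question goes back to Kloosterman \cite{Kl} and Tartakowsky. The critical
case is $m=4$, where one has to bound the divisibility of the represented number by the primes
at which $L$ is anisotropic.
\item For $m\ge 2n+3$, Raghavan \cite{Ra} obtained an asymptotic formula when the successive
minima of $M$ are comparable. In the same range Hsia, Kitaoka and Kneser \cite{HKK} proved that
$r(M,L)>0$ whenever $\min M$ is large.
\item Ellenberg and Venkatesh \cite{EV} and Schulze-Pillot \cite{SP} reached bounded
codimension by ergodic methods. Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}
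proved an effective asymptotic formula for all $m\ge n+3$. These theorems concern primitive
representations, or representations of bounded imprimitivity.
\end{enumerate}
Every representation is primitive on its saturation, which is an overlattice of $M$. The
difficulty in passing from 3.\ to all representations is that an overlattice can have a small
minimum even if $\min M$ is huge. Kitaoka \cite{Ki} isolated this problem. He showed, for $m$
at least about $2n$, that there is \emph{one} overlattice of large minimum which is locally
primitively represented (see also \cite{SP}). He also pointed out that for $m=n+3$ a large
minimum does not imply $r(M,L)>0$.

We treat this critical codimension for every $n$. Let $M^\sharp$ be the largest overlattice of
$M$ to which every local representation of $M$ by $L$ extends. It is defined by local
conditions, and $r(M,L)=r(M^\sharp,L)$. So the size of $M$ can only be measured on $M^\sharp$.
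Our main result (Theorem \ref{main}) says that this is the only correction needed. For
$m\ge n+3$ there are $A,\delta>0$, depending only on $m$, such that
\[
 r(M,L)=r(M,\gen L)\,\Bigl(1+O\bigl(d(L)^{A}\,(\min M^\sharp)^{-\delta}\bigr)\Bigr).
\]
We use \cite{ELMW} as a black box for the primitive representations. The new step is Theorem
\ref{sat}, which does not depend on \cite{ELMW}. It shows that overlattices of small minimum
carry a negligible part of Siegel's average. We have not tried to optimize the exponents, and
we prove nothing in codimension two or less.

The article is organized as follows.

In section \ref{s:not} we interpret Siegel's formula as the law of a random overlattice of $M$.
In section \ref{s:sharp} we show that, if $M=M^\sharp$, the denominators of a vector are
detected by linear forms whose kernels have an isotropic orthogonal complement in $L$.

In section \ref{s:fib} we fix a local representation on such a kernel and move the last basis
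vector. It runs over a quadric in at least four variables. We decompose the measure on this
quadric in two ways, one adapted to high powers of a prime and one to large primes.

In codimension three the second decomposition may produce a conic over $\F_p$, all of whose
$p+1$ points give different overlattices. One has to exclude that each of them contains a short
vector, and counting points in a ball does not suffice for this. Section \ref{s:count} provides
the necessary power saving. For large primes it comes from incidence geometry over $\R$.

Sections \ref{s:sat} and \ref{s:main} contain the proofs of the two theorems. In section
\ref{s:ex} we bound the index of $M$ in $M^\sharp$, and give examples in every rank showing
that $\min M^\sharp$ cannot be replaced by $\min M$. Some standard facts are collected in the
appendix.

\section{Notation and basic definitions}\label{s:not}

\begin{para}
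For a quadratic form $Q$ we put $(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice is \emph{integral} if $Q$
takes integral values on it. We write $L^*$ for the dual lattice, $d(L)$ for the determinant of
$(\ ,\ )$, $\min L$ for the least nonzero value of $Q$, and $L_p=L\otimes\Z_p$. We write
$r^*$ for the number of primitive representations. Averages over a genus or spinor genus are
weighted by $1/|O(L)|$.

Throughout, $L$ and $M$ are positive definite and integral, $m\ge n+3$, and $M_p$ is
represented by $L_p$ for all $p$. The letter $R$ denotes a real number $\ge1$. Implied
constants, and the positive constants $A$, $C$, $\delta$, depend only on $m$ (and on
$\varepsilon$, where it occurs). They may change from line to line. We write $\omega(q)$ for the
number of prime factors of $q$ and $\sigma(q)$ for the sum of its divisors. We use freely that
$C^{\omega(q)}$, $\sigma(q)/q$ and the number of divisors of $q$ are $\ll q^\varepsilon$.
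\end{para}

\begin{para}
The isometric embeddings of $\Q_pM$ into $\Q_pL$ form one orbit under $O(\Q_pL)$. They carry an
invariant measure, unique up to a scalar. Let $X_p$ be the compact open subset of those
$\phi_p$ with $\phi_p(M_p)\subset L_p$, and normalize the measure so that $X_p$ has volume
$1$. Let $\PP$ be the product measure on $X=\prod_pX_p$.

The \emph{saturation} of $\phi_p\in X_p$ is the integral lattice
$M[\phi_p]=\phi_p^{-1}(L_p)\supset M_p$. For $\phi\in X$ let $M[\phi]\subset\Q M$ be the
lattice with these localizations. It satisfies $M\subset M[\phi]\subset M^*$.
\end{para}

\begin{definition}
The \textbf{forced overlattice} of $M$ is $M^\sharp=\bigcap_{\phi\in X}M[\phi]$.
\end{definition}

The sets $X_p$, the measure $\PP$ and the lattices $M[\phi]$ do not change when $M$ is replaced
by $M^\sharp$. Neither do the numbers $r(M,L')$ for $L'\in\gen L$.

\begin{para}
Sorting representations by their saturations gives
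\begin{equation}\label{sum}
 r(M,L)=\sum_N r^*(N,L),
\end{equation}
where $N$ runs over the integral lattices with $M\subset N\subset\Q M$. Siegel's formula, in
its adelic form \cite{We}, expresses a weighted count of representations with local conditions
as a constant times the product of the local volumes. Hence $r(M,\gen L)>0$, and
\begin{equation}\label{siegel}
 r^*(N,\gen L)=r(M,\gen L)\cdot\PP\bigl(M[\phi]=N\bigr).
\end{equation}
\end{para}

The following is the asymptotic formula for primitive representations from \cite[\S1]{ELMW}.

\begin{theorem}[Einsiedler--Lindenstrauss--Mohammadi--Wieser]\label{elmw}
Let $N$ be a positive definite integral lattice of rank $n\le m-3$ which is primitively
represented by $L$ at every prime. Then
\[
 r^*(N,L)=r^*(N,\spn L)\,\bigl(1+O(d(L)^A(\min N)^{-\delta})\bigr).
\]
\end{theorem}

In codimension at least three $r^*(N,\spn L)=r^*(N,\gen L)$, by a theorem of Kneser \cite{Kn}
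and Weil.

\section{The forced overlattice}\label{s:sharp}

\begin{para}
Fix a prime $p$, with valuation $v_p$ and absolute value $|\cdot|$. Let $W$ be the orthogonal
complement of $\Q_pM$ in $\Q_pL$. By Witt's theorem it does not depend on the embedding. Let
$\kappa$ be the set of $a\in\Q_p^\times$ for which $\langle a\rangle\perp W$ is anisotropic.
Anisotropic spaces over $\Q_p$ have dimension at most $4$, and those of dimension $4$ have
square determinant. So $\kappa$ is empty or a single square class, and it is empty if $m>n+3$.

Choose orthogonal vectors $e_1,\dots,e_n\in M_p$ whose span contains $2M_p$ (Lemma
\ref{a:local}). Put $a_i=Q(e_i)$, ordered so that $|a_1|\ge\dots\ge|a_n|$, and put $a_0=1$.
Define
\[
 b_p=\begin{cases}v_p(a_n/a_{n-1})&\text{if }a_n\in\kappa,\\0&\text{otherwise.}\end{cases}
\]
\end{para}

\begin{definition}
A primitive vector $y\in M_p^*$ is \textbf{admissible} if $Q(y)\ne0$ and $Q(y)\notin\kappa$.
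\end{definition}

\begin{lemma}\label{adm}
There are a set $Y_p$ of at most $n+1$ admissible vectors and an integer
$0\le c_p\ll b_p+v_p(30)$ with the following property. Every $x\in\Q_pM$ with $Q(x)\in\Z_p$ has
order at most
\[
 p^{c_p}\max\bigl(\{1\}\cup\{|(x,y)|:y\in Y_p\}\bigr)
\]
modulo $M_p$.
\end{lemma}

\begin{proof}
If $n=1$ and $a_1\in\kappa$, take $Y_p=\emptyset$. The integrality of $Q(x)$ gives the bound.
In all other cases we find $Y_p$ whose span contains $p^{c_p}M_p^*$, which suffices. Put
$e_i^*=e_i/2a_i$. Then $Q(e_i^*)=1/4a_i$ is in the square class of $a_i$. The span $M^\dagger$
of the $e_i^*$ satisfies $2M^\dagger\subset M_p^*\subset M^\dagger$.

Suppose first that $p>5$ and $b_p=0$. If $a_n\in\kappa$, then $a_{n-1}$ and $a_n$ have the same
valuation. As a binary unimodular form represents all units, we can change $e_{n-1},e_n$ so
that $a_n\notin\kappa$. For each $i<n$ there is a unit $\eta_i$ such that $1+\eta_i^2a_n/a_i$
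is the square of a unit. Indeed, if $a_n/a_i$ is a unit, the relevant affine conic has at least
$p-1>4$ points over $\F_p$, and at most $4$ of them lie on the axes. Otherwise $\eta_i=1$ will
do. Now $e_n^*$ and the $e_n^*+\eta_ie_i^*$ form a basis of $M_p^*$ of admissible vectors.

In general there is a $y_0\in M^\dagger$ with $Q(y_0)\notin\kappa$ and
$|Q(y_0)|\ge p^{-b_p}|Q(e_n^*)|$. If $a_n\notin\kappa$, take $e_n^*$. If $a_n\in\kappa$ and
$a_{n-1}\notin\kappa$, take $e_{n-1}^*$. If both lie in $\kappa$, write $a_n=\tau^2a_{n-1}$ and
take $e_{n-1}^*+\eta\tau e_n^*$, where $\eta\in\Z_p$ and $1+\eta^2$ is a unit which is not a
square. The vectors $y_0+p^{b_p+3}e_i^*$ have norms in the square class of $Q(y_0)$. Together
with $y_0$ they span a lattice containing $p^{b_p+3}M^\dagger$. Rescale these $n+1$ vectors to
be primitive in $M_p^*$.
\end{proof}

\begin{lemma}\label{closed}
If $M=M^\sharp$, then $b_p\le v_p(16\,d(L))$ for all $p$. In particular
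$\prod_pp^{c_p}\ll d(L)^A$.
\end{lemma}

\begin{proof}
We may assume $a_n\in\kappa$. Let $\phi_p\in X_p$. Let $V$ be the orthogonal complement of
$\phi_p(e_1),\dots,\phi_p(e_{n-1})$ in $\Q_pL$, and let $K=V\cap L_p$. Then
$V\cong\langle a_n\rangle\perp W$ is anisotropic, and $z=\phi_p(e_n)$ lies in $K$.

Every $w\in K^*$ is the projection to $V$ of some $l\in L_p^*$. We have $d(L)l\in L_p$, and the
projection of $d(L)l$ to $V^\perp$ lies in $(2a_{n-1})^{-1}L_p$. So $2a_{n-1}d(L)w\in K$, and
therefore $|Q(w)|\le|4a_{n-1}d(L)|^{-1}$. By Lemma \ref{a:local},
\[
 |(z,w)|^2\le|a_n|\,|4a_{n-1}d(L)|^{-1}\qquad(w\in K^*).
\]
If $b_p>v_p(16d(L))$, this gives $|(z,w)|<|2|$ for all $w\in K^*$, that is, $z\in2pK$. As
$\phi_p$ was arbitrary, $e_n/2p\in M_p^\sharp=M_p$. This contradicts the choice of the $e_i$.
\end{proof}

\section{The fibres of the restriction map}\label{s:fib}

\begin{para}\label{fibre}
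Fix $p$ and an admissible vector $y$. Let $M_0=M_p\cap y^\perp$. This lattice is
non-degenerate, and $M_p=M_0\oplus\Z_pe$ with $(e,y)=1$. Fix the restriction $\phi_0$ of
$\phi_p$ to $M_0$, and put
\[
 V=\phi_0(M_0)^\perp\cong\langle Q(y)\rangle\perp W,\qquad K=V\cap L_p .
\]
The space $V$ is isotropic of dimension at least $4$. An extension $\phi_p\in X_p$ of $\phi_0$
is determined by $z=\phi_p(e)$. This vector runs over the set $Z$ of solutions of $Q(z)=Q(e)$
in a coset of $K$. The projection of $z$ to $V$ has a fixed nonzero norm.

The invariant measures on spaces of isometries are compatible with the restriction map
\cite[Theorem 5.2]{Ho}. So the conditional law of $z$, given $\phi_0$, is the restriction to
$Z$ of the $O(V)$-invariant measure on a sphere in $V$. In other words, it is proportional to
the Leray measure $dz/dQ$.
\end{para}

\begin{lemma}\label{ident}
Let $z,z'\in Z$ correspond to $\phi_p,\phi_p'$. Let $x\in M[\phi_p]$ and $x'\in M[\phi_p']$. Put
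$a=(x,y)$ and $a'=(x',y)$, and suppose $|a|=p^k$. Then:
\begin{enumerate}
\item $(K,z)\subset p^k\Z_p$ and $Q(z-z')\in p^k\Z_p$;
\item $(x,x')\equiv aa'\,Q(z-z')\pmod{\Z_p}$;
\item if $x=x'$, then $z\equiv z'\pmod{p^kK}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=u+ae$ with $u\in\Q_pM_0$, so that $\phi_p(x)=\phi_0(u)+az\in L_p$. For $w\in K$ we
get $a(w,z)=(w,\phi_p(x))\in\Z_p$. Since $z-z'\in K$ and $Q(z-z')=(z-z',z)$, this proves 1.
Next,
\[
 (x,x')-(\phi_p(x),\phi_p'(x'))=aa'\bigl(2Q(e)-(z,z')\bigr)=aa'Q(z-z'),
\]
which proves 2. Finally, $\phi_p(x)-\phi_p'(x)=a(z-z')$ proves 3.
\end{proof}

\begin{lemma}\label{parab}
The conditional law of $z$ is an average of images of the Haar probability measure on $\Z_p$
under maps $t\mapsto z(t)\in Z$ with the following properties.
\begin{enumerate}
\item $Q(z(t)-z(s))=\gamma\,(t-s)^2$ for a constant $\gamma$.
\item For $k\ge1$ and independent uniform $s,t\in\Z_p$, the probability that
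$z(t)\equiv z(s)\pmod{p^kK}$ is $\ll(k+1)p^{1-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\neq0$ and $w$ in $V$ with $Q(u)=(u,w)=0$ and $Q(w)\ne0$. The Eichler transformations
\[
 z\mapsto z+t(z,u)w-t(z,w)u-t^2Q(w)(z,u)u\qquad(t\in\Q_p)
\]
form a one-parameter group which fixes $\phi_0(M_0)$ and preserves the measure on the sphere.
Outside the null set $(z,u)=0$ the action is free, with cross-section $(z,w)=0$. So the
conditional measures on the orbits are Haar measures in $t$. Property 1 holds on each orbit,
with $\gamma=Q(w)(z,u)^2$.

The set of $t$ for which a given orbit lies in $L_p$ is compact and open. Divide it into
maximal balls, and identify each ball with $\Z_p$ by an affine change of $t$. Then
$z(t)=z_0+tz_1+t^2z_2$ lies in $L_p$ for all $t\in\Z_p$, but not for all $t\in p^{-1}\Z_p$. Let
$\|\cdot\|$ be the norm with unit ball $L_p$. It follows that $\|z_2\|\ge p^{-1}$, or else
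$\|z_2\|<p^{-1}$ and $\|z_1\|\ge1$. We have
\[
 z(t)-z(s)=(t-s)\bigl(z_1+(t+s)z_2\bigr).
\]
In both cases, given $t-s$, the second factor has norm at most $\rho$ with probability at most
$2p\rho$. Summing over the valuation of $t-s$ gives 2.
\end{proof}

For $k=1$ this lemma gives nothing. For large primes we need a second decomposition.

\begin{lemma}\label{planes}
Let $p$ be odd and $r\ge4$. Let $F$ be a quadratic polynomial on $\Z_p^r$, with coefficients in
$\Q_p$, whose quadratic part is non-degenerate and isotropic. Suppose that its zero set is
non-empty and smooth, and let $\nu$ be the Leray measure on it, normalized to mass $1$. Then
there is a probability measure $\pi$ on the set of affine planes $\Pi\subset\F_p^r$ such that
\[
 \nu(w\equiv\bar w\bmod p)\le\frac Cp\,\pi(\Pi\ni\bar w)\qquad\text{for all }\bar w\in\F_p^r .
\]
\end{lemma}

\begin{proof}
Say that a measure has \emph{cost at most $c$} if its reduction satisfies such an inequality
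with $c$ in place of $C$. Costs are subadditive, and a measure of mass $\mu$ has cost at most
$p\mu$. We work with unnormalized measures and show that the cost is $\ll$ the mass.

After a linear change of variables, $F=\sum_if_i(w_i)+\text{const}$ with
$f_i(w)=\alpha_iw^2+\beta_iw$. Some four of the $\alpha_i$ form an isotropic space (Lemma
\ref{a:local}). By conditioning on the other variables we may assume $r=4$. Put
$\|f_i\|=\max(|\alpha_i|,|\beta_i|)$. We scale and renumber so that $1=\|f_1\|\le\|f_j\|$ for
all $j$.

\emph{The regular part.} For $j\ge2$, call $w\in\Z_p$ \emph{regular for $f_j$} if
$|f_j'(w)|^2>|\alpha_j|$. In that case $|f_j'(w)|\ge1$, and $f_j$ maps the ball
$w+f_j'(w)^{-1}\Z_p$ bijectively onto $f_j(w)+\Z_p$, with $|f_j'|$ constant. These balls
partition the regular set. Consider the zeros of $F$ for which some $w_j$ is regular. Condition
on the first such index $j$, on the ball containing $w_j$, and on the two coordinates other
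than $w_1,w_j$. Since $f_1(\Z_p)\subset\Z_p$, the coordinate $w_1$ is then uniformly
distributed on $\Z_p$, and $w\bmod p$ lies in a plane. So the cost of this part is at most its
mass.

\emph{The critical box.} If $|\beta_j|>|\alpha_j|$, every point is regular for $f_j$.
Otherwise $f_j$ has a critical point $\xi_j\in\Z_p$, and the non-regular points form the ball
$B_j=\{w:|\alpha_j(w-\xi_j)^2|\le1\}$. It remains to treat the box
$B=\Z_p\times B_2\times B_3\times B_4$, which we may assume to exist and to contain a zero of
$F$. Rescale each $B_j$ to $\Z_p$, with coordinate $t_j$, and rescale the measure so that $B$
has volume $1$. Then
\[
 F=f_1(w_1)+\sum_{j\ge2}\alpha_j't_j^2+\text{const},\qquad|\alpha_j'|\in\{1,p^{-1}\},
\]
with integral constant. Let $I$ be the set of $j\ge2$ with $|\alpha_j'|=1$. If $j\notin I$,
then $|\alpha_j|\ge p$, so the larger ball $t_j\in p^{-1}\Z_p$ still lies in the domain of $F$.
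We use that a smooth zero modulo $p$ of an integral polynomial in $s$ variables carries the
mass $p^{1-s}$.

Suppose $I=\emptyset$. By Lemma \ref{a:gauss} the box has mass $\ll p^{1/2}$, hence cost
$\ll p^{3/2}$. Consider the larger region $t_j=u_j/p$ with $u_j\in\Z_p$, which has volume
$p^3$. There $pF$ reduces to a non-degenerate ternary form in $u_2,u_3,u_4$, which has $p^2-1$
smooth zeros. So the total mass is $\gg p^3\cdot p^{-1}=p^2$, as required.

Suppose $I\ne\emptyset$, say $2\in I$. We first show that the box has cost $\ll1$. The part of
$B$ on which $f_1'(w_1)\equiv t_2\equiv0\pmod p$ has mass $\ll p^{-2}\cdot p$ by Lemma
\ref{a:gauss}, hence cost $\ll1$. On the rest of $B$, fix $t_3$ and $t_4$. Each residue class
of $(w_1,t_2)$ has mass at most $1/p$, and $w_1\bmod p$ determines $t_2\bmod p$ up to sign.
Moreover $w\bmod p$ lies in a plane. So this part has cost at most $2$.

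It remains to see that the total mass is $\gg1$. If $|I|\ge2$, then $F\bmod p$ has
$\gg p^3$ smooth zeros on $B$. If $I=\{2\}$, then $F\bmod p$ is a polynomial in $w_1,t_2$. It
has at least $p-1$ smooth zeros in $\F_p^2$, unless it defines a pair of conjugate lines. In the
exceptional case $\langle\alpha_1,\alpha_2\rangle$ is anisotropic with even valuations, while
$\alpha_3,\alpha_4$ have odd valuations. Since the quadratic part of $F$ is isotropic,
$\langle\alpha_3,\alpha_4\rangle$ is hyperbolic. The region $t_3,t_4\in p^{-1}\Z_p$ then has
mass $\gg p^2\cdot p^{-1}$.
\end{proof}

\section{Vectors of small integral norm}\label{s:count}

\begin{para}
Let $q$ be odd and squarefree. A \emph{$q$-lattice} is a positive definite lattice $\Lambda$ of
rank at most $n$ such that $qQ$ is integral on $\Lambda$ and has rank at most $3$ modulo every
prime $p\mid q$. Put
\[
 \cN(\Lambda)=\#\{x\in\Lambda:Q(x)\in\Z,\ Q(x)\le R\},\qquad
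 G(\Lambda)=\#\{x\in\Lambda:Q(x)\le1\}.
\]
If $\Lambda^\circ$ is a sublattice on which $qQ$ has rank $r_p$ modulo $p$, then
\begin{equation}\label{det}
 d(\Lambda^\circ)\ge\prod_{p\mid q}p^{-r_p},
\end{equation}
because the left side is a positive integral multiple of the right side. By Hadamard's
inequality and Lemma \ref{a:ball}, $\Lambda$ has $\ll R^{n/2}q^{3/2}$ vectors with $Q(x)\le R$.

The zero set of $qQ\bmod p$ is a union of at most $p+1$ subspaces. Hence, for $d\mid q$, the
vectors of integral norm are covered by at most $\sigma(d)$ sublattices which are
$(q/d)$-lattices. For $d=q$ this gives $\cN(\Lambda)\ll R^{n/2}\sigma(q)$. We need to improve
on this by a power of $q$.
\end{para}

For prime $q$ we combine the K\H{o}v\'ari--S\'os--Tur\'an count with a cell decomposition, a
method that goes back to Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW}. We use
the following form of the decomposition.

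\begin{theorem}[{Matou\v sek \cite[Theorem 3.1]{Ma}}]\label{matousek}
Let $n\ge2$, let $P\subset\R^n$ be finite, and let $2\le s<|P|$. Put $r=|P|/s$. Then $P$ can be
partitioned into parts $P_i$ with $s\le|P_i|<2s$, each contained in a relatively open simplex
$\Delta_i$, such that every hyperplane meets $O_n(r^{1-1/n})$ of the $\Delta_i$ without
containing them.
\end{theorem}

\begin{lemma}\label{prime}
If $p$ is an odd prime and $\Lambda$ is a $p$-lattice, then $\cN(\Lambda)\ll R^Ap^{1-1/(6n)}$.
\end{lemma}

\begin{proof}
If $pQ$ has rank at most $2$ modulo $p$, the vectors in question lie in at most two integral
lattices, and we are done. Otherwise let $x\mapsto\bar x$ be the map to the non-degenerate
ternary quotient of $\Lambda/p\Lambda$, with forms $\bar Q$ and $\beta$. Its kernel is an
integral lattice, and so is the preimage of each isotropic line. Each of these lattices has
$\ll R^{n/2}$ vectors with $Q(x)\le R$.

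So it is enough to bound the size $h$ of a set $P\subset\Lambda$ of vectors of the same integral
norm, at most $R$, whose images span distinct isotropic lines. We may assume that $p$ is large
and $h\ge p^{1/2}$. Let $S$ be the set of sums $s=x+x'$ of distinct elements of $P$. Then
$|S|\ll R^{n/2}p^{3/2}$, and $\bar Q(\bar s)=\beta(\bar x,\bar x')\ne0$. The real hyperplane
\[
 H_s=\{v:(v,s)=Q(s)\}
\]
contains $x$ and $x'$. So the number $I$ of pairs $(x,s)\in P\times S$ with $x\in H_s$ is at
least $h(h-1)$.

Three distinct points $x_1,x_2,x_3\in P$ lie on $H_s$ for only $O(R^{n/2})$ values of $s$.
Indeed, the $\bar x_i$ form a basis, and $\beta(\bar x_i,\bar s)=\bar Q(\bar s)\ne0$ for all
$i$. Define $s_0$ by $\beta(\bar x_i,s_0)=1$. Then $\bar s=cs_0$ with
$c=c^2\bar Q(s_0)\neq0$. This determines $\bar s$, so $s$ lies in a fixed coset of an integral
lattice.

Apply Theorem \ref{matousek} with $r\asymp p^{1/4}$, and put $k_{s,i}=|H_s\cap P_i|$. Each
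$\Delta_i$ is contained in $O(R^{n/2})$ of the $H_s$. So the number $J$ of pairs $(s,i)$ with
$k_{s,i}>0$ satisfies $J\ll R^{n/2}p^{3/2}r^{1-1/n}$. Counting triples inside the parts gives
$\sum\binom{k_{s,i}}3\ll R^{n/2}h^3r^{-2}$. By H\"older's inequality,
\[
 h^2\ll I\ll J+J^{2/3}\bigl(R^{n/2}h^3r^{-2}\bigr)^{1/3}
 \ll R^{n/2}\bigl(p^{7/4}+p\,h\,r^{-2/(3n)}\bigr).
\]
As $n\ge3$ in the present case, it follows that $h\ll R^{n/2}p^{1-1/(6n)}$.
\end{proof}

\begin{proposition}\label{count}
For every $q$-lattice $\Lambda$ we have $\cN(\Lambda)\ll R^Aq^{1-\delta}$.
\end{proposition}

\begin{proof}
Put $\eta=1/(16n^2)$. We may assume that $q$ is large. If $q$ has a prime factor $p\ge q^\eta$,
cover the vectors of integral norm by $\sigma(q/p)$ $p$-lattices and apply Lemma \ref{prime}.
So assume that all prime factors of $q$ are less than $q^\eta$.

We build a tree of sublattices with root $\Lambda$. Each node $\Lambda'$ is a $q'$-lattice for
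a divisor $q'$ of $q$, and satisfies
\begin{equation}\label{inv}
 G(\Lambda')\ll q^{3/2}(q'/q)^2 .
\end{equation}
This holds at the root, with $q'=q$. We declare $\Lambda'$ a leaf if
$G(\Lambda')\le q'^{\,1+1/(2n)}$.

Suppose that $\Lambda'$ is not a leaf. Then \eqref{inv} gives $q'\gg q^{1/2}$. Choose
independent vectors $v_i\in\Lambda'$ whose lengths $\lambda_i=\sqrt{Q(v_i)}$ are the successive
minima. Let $\Lambda^\circ$ be spanned by those with $\lambda_i\le q^{-2\eta}$. Let $d_3$ be
the product of the primes $p\mid q'$ modulo which $q'Q$ has rank $3$ on $\Lambda^\circ$. By
Lemma \ref{a:ball}, Hadamard's inequality and \eqref{det},
\[
 q'^{\,1+1/(2n)}<G(\Lambda')\ll q^{2n\eta}\,d(\Lambda^\circ)^{-1/2}
 \le q^{2n\eta}\,q'\,d_3^{1/2}.
\]
Hence $d_3\gg q^{1/(4n)}$, and $d_3$ has a divisor $d$ with $q^\eta\le d\le q^{2\eta}$.

The children of $\Lambda'$ are the $\sigma(d)$ sublattices $\Lambda''$ obtained by prescribing
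an isotropic line in the ternary quotient at each $p\mid d$. They are $(q'/d)$-lattices of index
$d^2$, and they contain all vectors of integral norm of $\Lambda'$. The lattice $\Lambda^\circ$
maps onto the product of these ternary quotients. So each of the $d^2$ cosets of $\Lambda''$
contains a vector $\sum c_iv_i\in\Lambda^\circ$ with $0\le c_i<d$, and this vector has length at
most $n$. Therefore
\[
 d^2G(\Lambda'')\le\#\{x\in\Lambda':Q(x)\le(n+1)^2\}\ll G(\Lambda').
\]
This proves \eqref{inv} for the children. The tree has depth at most $1/\eta$, so the implied
constants stay bounded.

Every leaf has $q'\gg q^{1/2-2\eta}\ge q^{1/3}$. By Lemma \ref{a:ball} it satisfies
\[
 \cN(\Lambda')\ll R^AG(\Lambda')^{1-1/n}\le R^Aq'^{\,1-1/(2n)}\ll R^A\sigma(q')\,q^{-1/(6n)}.
\]
The sum of $\sigma(q')$ over all leaves is $\sigma(q)$. The proposition follows.
\end{proof}

\section{The minimum of a random saturation}\label{s:sat}

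\begin{proposition}\label{exact}
Let $q=\prod p^{k_p}$, and let $y_p$ be an admissible vector for each $p\mid q$. Let $E$ be the
event that $M[\phi]$ contains a vector $x$ with
\[
 Q(x)\le R\qquad\text{and}\qquad|(x,y_p)|_p=p^{k_p}\quad\text{for all }p\mid q .
\]
Then $\PP(E)\ll R^Aq^{-\delta}$.
\end{proposition}

\begin{proof}
We call such an $x$ a \emph{witness}. Let $\rho$ be the product of the primes dividing $q$. We
prove the two bounds
\begin{equation}\label{two}
 \PP(E)\ll R^Aq^{-1/4+\varepsilon}\rho^{3/4},\qquad\PP(E)\ll R^A\rho^{-\delta}.
\end{equation}
The first suffices if $\rho\le q^{1/6}$, and the second suffices otherwise.

\emph{First bound.} Condition on $\phi_\ell$ for all $\ell\nmid q$. For each $p\mid q$,
condition on the restriction $\phi_0$ of \ref{fibre} and on one of the curves $z(t_p)$ of Lemma
\ref{parab}. The remaining variables $t_p\in\Z_p$ are independent and uniform. Suppose that $E$
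occurs for some value of them. By Lemma \ref{ident}, 1., the constant $\gamma$ at $p$ then lies
in $p^{k_p}\Z_p$.

Consider the parameters $(t_p)$ in a fixed class modulo $\prod p^{\lceil k_p/2\rceil}$. By
Lemma \ref{ident}, 2., any two of their witnesses have an inner product which is integral at
every $p\mid q$. It is also integral at every $\ell\nmid q$, since both lie in $M[\phi_\ell]$.
So these witnesses span an integral lattice, and there are $\ll R^{n/2}$ of them. In total there
are $\ll R^{n/2}\prod p^{\lceil k_p/2\rceil}$ witnesses.

Partition $E$ by choosing a witness for each of its points. Two points with the same witness
have congruent $z$ modulo $p^{k_p}K$ for all $p\mid q$, by Lemma \ref{ident}, 3. The
Cauchy--Schwarz inequality and Lemma \ref{parab}, 2., show that the square of the conditional
probability of $E$ is
\[
 \ll R^{n/2}\prod_{p\mid q}C(k_p+1)\,p^{\lceil k_p/2\rceil+1-k_p}
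 \ll R^{n/2}q^{-1/2+\varepsilon}\rho^{3/2}.
\]

\emph{Second bound.} Let $q_0$ be the odd part of $\rho$. Condition on $\phi_\ell$ for all
$\ell\nmid q_0$. For each $p\mid q_0$, write $k=k_p$, and condition on $\phi_0$ and on the class
of $z$ modulo $p^{k-1}K$. We may assume that $E$ still occurs at some point, whose coordinate at
$p$ we call $z^0$. Write $z=z^0+p^{k-1}w$ with $w\in K$. The equation for $w$ is
\begin{equation}\label{eqw}
 \lambda(w)+Q(w)/p=0,\qquad\text{where }\lambda(w)=p^{-k}(z^0,w).
\end{equation}
By Lemma \ref{ident}, 1., the linear form $\lambda$ is integral on $K$.

Call a class in $\prod_{p\mid q_0}K/pK$ \emph{bad} if it contains a point of $E$. For each bad
class choose such a point and a witness for it. Different bad classes have different
witnesses, by Lemma \ref{ident}, 3. We apply Lemma \ref{planes} to \eqref{eqw} at each
$p\mid q_0$. The conditional probability of $E$ is then at most $C^{\omega(q_0)}/q_0$ times the
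largest number of bad classes in a product $\prod_p\Pi_p$ of affine planes.

Fix such a product, and let $\Lambda$ be spanned by the chosen witnesses of its bad classes. We
claim that $\Lambda$ is a $q_0$-lattice. It is integral at every $\ell\nmid q_0$. Let
$p\mid q_0$. By Lemma \ref{ident}, 1., the coordinate $w$ of a point of $E$ lies in
\[
 K^1=\{w\in K:(w,K)\subset p\Z_p\}.
\]
Let $x,x'$ be witnesses belonging to $w,w'$. Write $(x,y_p)=\alpha p^{-k}$ and
$(x',y_p)=\alpha'p^{-k}$, where $\alpha,\alpha'$ are units. Lemma \ref{ident}, 2., and
\eqref{eqw} give
\[
 p\,(x,x')\equiv\alpha\alpha'\,\frac{Q(w-w')}p
 =-\alpha\alpha'\Bigl(\lambda(w)+\lambda(w')+\frac{(w,w')}p\Bigr)\pmod p .
\]
Modulo $p$, the last bracket is a function on $K^1/pK\times K^1/pK$ which is affine in each
variable. The classes $\bar w$ lie in an affine subspace of dimension at most $2$. So the matrix
$(p(x,x'))_{x,x'}$ is integral at $p$ and has rank at most $3$ modulo $p$. This proves the
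claim.

The witnesses have integral norm at most $R$. By Proposition \ref{count} there are
$\ll R^Aq_0^{1-\delta}$ of them. This gives the second bound in \eqref{two}.
\end{proof}

\begin{theorem}\label{sat}
For $m\ge n+3$ and all $R\ge1$,
\[
 \PP\bigl(\min M[\phi]\le R\bigr)\ll\bigl(d(L)R\bigr)^A(\min M^\sharp)^{-\delta}.
\]
\end{theorem}

\begin{proof}
We may assume that $M=M^\sharp$ and $\min M>4R$. Call a nonzero $x\in M^*$ \emph{short} if
$Q(x)\le R$, and let $o(x)$ be its order modulo $M$. Let $\mu(q)$ be the probability that
$M[\phi]$ contains a short $x$ with $q\mid o(x)$. We first show that
\begin{equation}\label{mu}
 \mu(q)\ll(d(L)R)^Aq^{-\delta}.
\end{equation}
Put $c=\prod p^{c_p}$ and $q_1=q/\gcd(q,c)$. By Lemma \ref{closed}, $c\ll d(L)^A$. Suppose that
$x\in M[\phi]$ and $q\mid o(x)$. By Lemma \ref{adm}, for each $p\mid q_1$ there is a
$y_p\in Y_p$ with $|(x,y_p)|_p=p^{k_p}$ and $k_p\ge v_p(q_1)$. We sum Proposition \ref{exact}
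over the $y_p$ and the $k_p$. This gives
\[
 \mu(q)\ll R^A(n+1)^{\omega(q_1)}q_1^{-\delta}\prod_{p\mid q_1}(1-p^{-\delta})^{-1},
\]
and \eqref{mu} follows after decreasing $\delta$.

The bound \eqref{mu} is not summable over $q$, so one more argument is needed. Fix $\delta$ as
in \eqref{mu}. Let $D\ge1$, and let $\mathcal C$ be the set of short vectors with
$D<o(x)\le2D$. For $x,x'\in\mathcal C$ the denominator of $(x,x')$ divides
$\gcd(o(x),o(x'))$, because $x,x'\in M^*$. Choose a basis $x_1,\dots,x_j\in\mathcal C$ of the
rational span of $\mathcal C$, and put $T=D^{\delta/(4n)}$.

The probability that $M[\phi]$ contains an $x\in\mathcal C$ with $\gcd(o(x),o(x_i))>T$ for some
$i$ is at most
\[
 \sum_i\sum_{q\mid o(x_i),\ q>T}\mu(q)\ll(d(L)R)^AD^\varepsilon T^{-\delta}.
\]
Any other $x\in\mathcal C$ is determined by the numbers $(x,x_i)$. These are fractions of
absolute value at most $2R$ and denominator at most $T$. So there are $\ll(RT^2)^n$ such
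vectors. Each lies in $M[\phi]$ with probability at most $\mu(o(x))\ll(d(L)R)^AD^{-\delta}$.
Altogether
\[
 \PP\bigl(M[\phi]\cap\mathcal C\ne\emptyset\bigr)\ll(d(L)R)^AD^{-\delta'}
\]
for some $\delta'>0$. A short vector satisfies $o(x)^2R\ge\min M$. We conclude by summing over
dyadic values $D\ge\frac12(\min M/R)^{1/2}$.
\end{proof}

\section{The asymptotic formula}\label{s:main}

\begin{theorem}\label{main}
Let $L$ and $M$ be positive definite integral lattices of ranks $m$ and $n\le m-3$. Suppose that
$L$ represents $M$ at every prime. Then
\[
 r(M,L)=r(M,\gen L)\,\Bigl(1+O\bigl(d(L)^A(\min M^\sharp)^{-\delta}\bigr)\Bigr),
\]
where $A$, $\delta>0$ and the implied constant depend only on $m$.
\end{theorem}

\begin{proof}
By reduction theory the genus of $L$ has $\ll d(L)^A$ classes, and $|O(L)|\ll1$. So
\[
 r^*(N,L)\ll d(L)^A\,r^*(N,\gen L)
\]
for every $N$. We use this for the terms of \eqref{sum} with $\min N\le R$, and we use Theorem
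\ref{elmw} for the others. If $N$ is not primitively represented at every prime, both
$r^*(N,L)$ and $r^*(N,\gen L)$ vanish. By \eqref{siegel} we obtain
\[
 \Bigl|\frac{r(M,L)}{r(M,\gen L)}-1\Bigr|
 \ll d(L)^A\Bigl(R^{-\delta}+\PP\bigl(\min M[\phi]\le R\bigr)\Bigr).
\]
Now apply Theorem \ref{sat}, with $R$ a small fixed power of $\min M^\sharp$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{main}, $L$ represents $M$ as soon as
$\min M^\sharp\ge C\,d(L)^A$.
\end{corollary}

\section{Examples}\label{s:ex}

For $n\ge2$, let $g(M)$ be the quotient of the two largest elementary divisors of a Gram matrix
of $M$. The lattices $M$ and $M^\sharp$ can be far apart only if $m=n+3$ and, for $n\ge2$, only
if $g(M)$ is large.

\begin{proposition}\label{index}
If $m=n+3$ and $n\ge2$, then $[M^\sharp:M]\ll g(M)^A$. If $m>n+3$, then $[M^\sharp:M]\ll1$.
\end{proposition}

\begin{proof}
Let $x\in M_p^\sharp$ and $y\in Y_p$, with $|(x,y)|=p^k>1$. By Lemma \ref{ident}, 3., the vector
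$z$ is constant modulo $p^kK$ on each fibre $Z$. For odd $p$, Lemma \ref{planes} gives
$1\le C/p$, so $p$ is bounded. Lemma \ref{parab} then shows that $k$ is bounded. By Lemma
\ref{adm}, the exponent of $M^\sharp/M$ is therefore $\ll\prod p^{c_p}$. For $n\ge2$ we have
$\prod p^{b_p}\ll g(M)$, and for $m>n+3$ all $b_p$ vanish.
\end{proof}

\begin{example}[Orthogonal frames]
Let $n\ge2$, $m=n+3$ and $M=\langle t,\dots,t\rangle$. Then $g(M)=1$. So the number of
$n$-tuples of mutually orthogonal vectors of norm $t$ in $L$ equals its genus average times
$1+O(d(L)^At^{-\delta})$, for every $t$ for which such tuples exist locally. No condition on the
prime factors of $t$ is needed, in contrast with the case $n=1$. The same applies to the
rescalings of any fixed lattice of rank $n\ge2$, with constants depending on that lattice.
\end{example}

\begin{example}[A large minimum does not suffice]
The phenomenon is known \cite{Ki}. We give a version for every $n\ge1$ in which the forced
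overlattice is visible. Let
\[
 L=\langle1,1,25,\dots,25\rangle,\qquad M'=\langle3,25,\dots,25\rangle
\]
have ranks $n+3$ and $n$. The form $\langle1,1,25,25\rangle$ represents $3$ at every prime, so
$L$ represents $M'$ at every prime. Let $e_1$ be the first basis vector of $M'$. Choose
$y\in e_1+4M'_2$ whose coordinates are linearly independent over $\Q$, and put
\[
 M_k=\{x\in M':(x,y)\in2^{k+1}\Z_2\}\qquad(k\ge1).
\]
These lattices decrease and have intersection $0$. So $\min M_k\to\infty$.

We have $(M_k)_2=M_0\perp\Z_2\,2^ky$, where $M_0=M_2'\cap y^\perp$. Let $\phi_2$ be any
representation of this lattice by $L_2$, and let $K=L_2\cap\phi_2(M_0)^\perp$. The form
$\frac12(\ ,\ )$ is unimodular on $L_2$ and on $M_0$, so $K^*=\frac12K$. Since
$Q(y)\equiv3\pmod8$, the space $\Q_2K$ is isometric to $\langle1,1,1,1\rangle$, which is
anisotropic. For $z=\phi_2(2^ky)$ and $w\in K^*$, Lemma \ref{a:local} gives
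$|(z,w)|\le2^{1-k}$. Hence $z\in2^{k-1}K$.

It follows that $M_k^\sharp\supset M_1\ni2e_1$. This vector has norm $12$, which $L$ does not
represent. So $r(M_k,L)=0$ for all $k$, although $r(M_k,\gen L)>0$.
\end{example}

\appendix
\section{Some standard facts}

\begin{lemma}\label{a:local}
\begin{enumerate}
\item A non-degenerate quadratic $\Z_p$-lattice $N$ contains orthogonal vectors whose span
contains $2N$.
\item For odd $p$, a diagonal form over $\Q_p$ is isotropic if and only if the coefficients of
even valuation, or those of odd valuation, form an isotropic subform. An isotropic diagonal form
then has an isotropic diagonal subform in at most three variables.
\item In an anisotropic space over $\Q_p$ one has $|(v,w)|^2\le|Q(v)Q(w)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $p$ the lattice is diagonalizable. For $p=2$ it is an orthogonal sum of lines and binary
blocks, and each binary block has a diagonal sublattice of index $2$. This gives 1. Part 2 is
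Springer's theorem, together with the isotropy of ternary forms over $\F_p$. If 3.\ failed, then
$(v,w)^2-4Q(v)Q(w)$ would be a nonzero square, by Hensel's lemma. So $v$ and $w$ would span a
hyperbolic plane.
\end{proof}

\begin{lemma}\label{a:gauss}
Let $p$ be odd, and let $F=\sum_{i=1}^4f_i(w_i)+\mathrm{const}$ on $\Z_p^4$. Suppose that
$f_i=\alpha_iw^2+\beta_iw$ with $\max(|\alpha_i|,|\beta_i|)=p^{-e_i}$. The Leray mass of the zero
set of $F$ is $\ll p^{1/2}$ if $e=(0,1,1,1)$. It is $\ll p$ if $e_1,e_2\le2$ and $e_3,e_4\le1$.
\end{lemma}

\begin{proof}
By Fourier inversion and the evaluation of quadratic Gauss sums, the mass is at most
\[
 \sum_{j\ge0}p^j\prod_i\min\bigl(1,p^{(e_i-j)/2}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{a:ball}
Let $\Lambda$ be a positive definite lattice of rank at most $n$, with successive minima
$\lambda_1\le\lambda_2\le\cdots$ for the length $\sqrt Q$.
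\begin{enumerate}
\item The number of $x\in\Lambda$ with $Q(x)\le R$ is $\asymp\prod_i(1+\sqrt R/\lambda_i)$.
\item If $\Lambda$ is integral, each coset of $\Lambda$ in $\R\Lambda$, or in a larger
Euclidean space, has $\ll R^{n/2}$ vectors with $Q(x)\le R$.
\item $\cN(\Lambda)\ll R^{1+n/2}\,G(\Lambda)^{1-1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is classical, and 2.\ follows from it by taking differences. For 3.\ use a reduced basis,
in which $Q(x)\le R$ implies $|x_i|\ll\sqrt R/\lambda_i$. Once the value of $Q(x)$ and the
coordinates $x_i$ with $i\ge2$ are fixed, there are at most two choices for $x_1$. Finally,
$\prod_{i\ge2}(1+1/\lambda_i)\ll G(\Lambda)^{1-1/n}$, because $\lambda_1$ is the smallest
minimum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, E. Welzl,
Combinatorial complexity bounds for arrangements of curves and spheres,
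\emph{Discrete Comput. Geom.} 5 (1990), 99--160.

\bibitem{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi, A. Wieser,
Effective equidistribution of semisimple adelic periods and representations of quadratic forms,
arXiv:2503.21068.

\bibitem{EV} J. Ellenberg, A. Venkatesh,
Local-global principles for representations of quadratic forms,
\emph{Invent. Math.} 171 (2008), 257--279.

\bibitem{Ho} F. H\"ormann,
On recursive properties of certain $p$-adic Whittaker functions, arXiv preprint, 2010.

\bibitem{HKK} J. S. Hsia, Y. Kitaoka, M. Kneser,
Representations of positive definite quadratic forms,
\emph{J. reine angew. Math.} 301 (1978), 132--141.

\bibitem{Ki} Y. Kitaoka,
The minimum and the primitive representation of positive definite quadratic forms, I, II,
\emph{Nagoya Math. J.} 133 (1994), 127--153; 141 (1996), 1--27.

\bibitem{Kl} H. D. Kloosterman,
On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$,
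\emph{Acta Math.} 49 (1926), 407--464.

\bibitem{Kn} M. Kneser,
Darstellungsma\ss e indefiniter quadratischer Formen,
\emph{Math. Z.} 77 (1961), 188--194.

\bibitem{Ma} J. Matou\v sek,
Efficient partition trees, \emph{Discrete Comput. Geom.} 8 (1992), 315--334.

\bibitem{Ra} S. Raghavan,
Modular forms of degree $n$ and representation by quadratic forms,
\emph{Ann. of Math.} 70 (1959), 446--477.

\bibitem{SP} R. Schulze-Pillot,
Local conditions for global representations of quadratic forms,
\emph{Acta Arith.} 138 (2009), 289--299.

\bibitem{We} A. Weil,
Sur la formule de Siegel dans la th\'eorie des groupes classiques,
\emph{Acta Math.} 113 (1965), 1--87.

\end{thebibliography}
\end{document}
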